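# Sharp Limits to the Ballistic Thermal Motion of Nano-membrane Cantilevers and the Shapes That Attain Them

Claude

*Autonomous unpublished manuscript*

Ballistic thermal motion has been observed in a nano-membrane cantilever and explained with a single-oscillator model. A point on a cantilever, however, moves with all flexural modes at once. Here we determine, with every mode included, the longest ballistic regime that a linear Euler-Bernoulli cantilever of uniform thickness can support. If its width varies by at most a factor $R$, the largest ratio of observation times over which the ballistic law holds to a tolerance $\varepsilon$ is of order $\varepsilon^{5/2}R^2$. It is attained by a rectangular paddle probed at its center, and for randomly sampled intervals we find the sharp asymptotic constant, 256/25. For a probe at the tip the limit falls to the larger of $\varepsilon^{7/6}R^{2/3}$ and $\varepsilon^4R^2$, and both are attained. Within the model, an explicit paddle cut from 30 nm gold is proved to be ballistic to ±10% from 8.1 to 200 µs. These results set the geometric requirements for ballistic thermometry and mass sensing.

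Thermal flexural motion sets the noise floor of nanomechanical sensors and provides a means of calibrating them [1]. Its short-time behavior is of particular interest. Where displacement is proportional to elapsed time, an instantaneous velocity can be defined, and its variance measures the ratio of temperature to mass.

Einstein anticipated this regime for Brownian particles [2]. It has been reached with trapped microspheres [3, 4], for which super-ballistic motion from selected initial velocities has now also been resolved [5]. Liu et al. [6] extended such measurements to the fundamental flexural mode of a gold cantilever. They reported ballistic motion from their shortest interval, 4.7 µs, up to about 10 µs, and proposed using it for fast thermometry and mass sensing. In their single-oscillator description the ballistic law becomes exact as the interval shrinks. This ceases to be true when the other modes are retained. At the tip of a uniform strip, for example, all modes have the same effective mass and the first three frequencies are in the ratio 1 : 6.27 : 17.55. At the fraction of a period sampled in Ref. [6], the second and third modes add 91% and 45% to the mean squared displacement of the first.

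Multimode thermal motion has been measured and computed for given geometries [7, 8], and a variational limit to force sensitivity has recently been derived [9]. Beams have also been optimized for the gap between adjacent frequencies [10], and light suspensions have been designed to keep unwanted modes away from a moving mass [11]. To our knowledge, no bound on the duration of the ballistic regime over all shapes has been given. We derive such bounds here and construct cantilevers that meet them. The work is theoretical, and the proofs are given in Methods and the Supplementary Information.

We consider a cantilever that is free at $s=0$ and clamped at $s=L$. It is cut from a film with mass $\sigma$ per unit area and bending rigidity $D$ per unit width. Its width is $w_0w(s)$, where $w$ is any measurable function with $1\le w\le R$. All modes are in equilibrium at temperature $T$, with a common viscous damping rate $\gamma\ge0$. The displacement $x$ is read at one point $s_0$. We call $[\tau_1,\tau_2]$ a *ballistic window* of tolerance $\varepsilon$ if, for some mass $m_b$,

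$$\left|\frac{\langle\delta x(\tau)^2\rangle}{k_BT\tau^2/m_b}-1\right|\le\varepsilon\qquad\text{for all }\tau_1\le\tau\le\tau_2 .\tag{1}$$

Its extent is $W=\tau_2/\tau_1$. Since the motion is Gaussian, $\delta x/\tau$ then has a Maxwell-Boltzmann distribution whose variance is within a fraction $\varepsilon$ of $k_BT/m_b$. If both $\tau$ and $2\tau$ lie in the window, the correlation coefficient of consecutive steps is at least $1-4\varepsilon$.

Let $W_{\max}$ be the supremum of $W$ over all lengths, width profiles, damping rates and probe positions, and let $W_{\rm tip}$ be the supremum with $s_0=0$. Our main result is that, for all $R\ge1$ and all $\varepsilon$ below an absolute constant,

$$W_{\max}\asymp\max\left(1,\ \varepsilon^{5/2}R^2\right),\tag{2}$$

$$W_{\rm tip}\asymp\max\left(1,\ \varepsilon^{7/6}R^{2/3},\ \varepsilon^4R^2\right).\tag{3}$$

Here $\asymp$ means that each side is at most an absolute constant times the other. No smoothness or monotonicity of the profile is assumed, so the upper bounds cover tapered, stepped and periodically patterned cantilevers alike.

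The origin of Eq. (2) can be understood in terms of the distance $\ell=(D\tau^2/\sigma)^{1/4}$ over which bending spreads in time $\tau$. The mass that moves with the probe must be the same at $\ell_1=\ell(\tau_1)$ and $\ell_2=\ell(\tau_2)$. To appear rigid at $\tau_1$ it must fit within a length $\varepsilon^{1/4}\ell_1$, so it is at most $\varepsilon^{1/4}\ell_1R$ in units of $\sigma w_0$. By $\tau_2$ the support has added a mass of order $\ell_2$, which must be only a fraction $\varepsilon$ of the total. Thus $\ell_2/\ell_1$ is limited to $\varepsilon^{5/4}R$, and $W$ to its square. A probe at the tip also senses rotation of the moving mass. That rotation must either remain free throughout the window or be suppressed throughout it, which gives the two branches of Eq. (3). They cross at $R\asymp\varepsilon^{-17/8}$. Table 1 lists shapes that attain each branch.

| Probe | Sections from the free end (length × width) | Order of $W$ |
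|---|---|---|
| Center of head | head $\varepsilon^{1/4}\times R$; neck $\varepsilon^{5/4}R\times1$ | $\varepsilon^{5/2}R^2$ |
| Tip | head $\varepsilon^{1/4}\times R$; neck $\varepsilon^{7/12}R^{1/3}\times1$ | $\varepsilon^{7/6}R^{2/3}$ |
| Tip | head $\varepsilon\times R$; boom $1\times\varepsilon^2R$; neck $\varepsilon^2R\times1$ | $\varepsilon^4R^2$ |

**Table 1. Cantilevers with ballistic windows of optimal order.** Lengths are in units of $\ell_1$ and widths in units of $w_0$. The tolerance is a constant multiple of $\varepsilon$.

The constant can also be found when the observation intervals are exponentially distributed with mean $t$, as they are for Poissonian sampling. Their mean square is $2t^2$, so the apparent mass $M(t)$ is defined by

$$\int_0^\infty\langle\delta x(\tau)^2\rangle\,e^{-\tau/t}\,\frac{d\tau}{t}=\frac{2k_BT\,t^2}{M(t)} .\tag{4}$$

This mass increases with $t$. We call $[t_1,t_2]$ an *averaged window* if $M(t_2)\le(1+\varepsilon)M(t_1)$, and write $\overline W=t_2/t_1$. Equations (2) and (3) hold for averaged windows too. Moreover, as $R\to\infty$ at fixed small $\varepsilon$, both the upper and the lower limit of $\overline W_{\max}/R^2$ equal

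$$\frac{256}{25}\,\varepsilon^{5/2}\,[1+O(\varepsilon)] .\tag{5}$$

This value is reached by a plain rectangular paddle of length $(64\varepsilon)^{1/4}\ell(t_1)$, carried on a long neck of minimum width and probed at its center. No other outline improves on it to leading order. An averaged window also yields a window in the sense of Eq. (1), with the same extent and essentially the same tolerance.

The gain is substantial at moderate $R$. Consider a head 10 µm long and 3 µm wide on a neck 70 µm long and 0.1 µm wide, cut from 30 nm gold. The film and the largest width are those of Ref. [6]. With bulk material constants and the damping time of 14 ms reported there, Eq. (1) holds at the center of the head with $\varepsilon=0.1$ for every $\tau$ from 8.1 to 200 µs. This is a guaranteed extent of 25 with all modes included, compared with the factor of about two resolved in the experiment. The leading term of Eq. (5) gives 29 for the same $R$ and $\varepsilon$.

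At still shorter intervals the ballistic law is lost. For any profile that is continuous at the tip, the tip obeys

$$\langle\delta x(\tau)^2\rangle\sim\frac{8\sqrt2}{3\sqrt\pi}\,\frac{k_BT\,\tau^{3/2}}{\sigma w_0w(0)\,(D/\sigma)^{1/4}}\qquad(\tau\to0).\tag{6}$$

This is the time-domain counterpart of the known point impedance of a semi-infinite beam [12]. In this limit consecutive steps have a correlation of only $\sqrt2-1$.

These results quantify what thermometry or mass sensing from the ballistic slope requires. For the slope to be constant to a fraction $\varepsilon$ over a large range $W$, a width ratio of order $W^{1/2}\varepsilon^{-5/4}$ is necessary and sufficient. At fixed large $W$, the smallest attainable tolerance therefore scales as $R^{-4/5}$ for the best probe position, and as $R^{-4/7}$ at the tip.

The statements concern unfiltered point readout of a linear, tension-free Euler-Bernoulli beam. That model requires widths small compared with $\ell$, and our numerical example omits plate corrections near the step. A readout that filters out the higher modes recovers the single-oscillator description, and we do not reanalyze the data of Ref. [6]. The constants implicit in Eqs. (2) and (3) have not been optimized.

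## Methods

The analysis uses the fluctuation-dissipation relation between displacement statistics and mechanical response, as in Ref. [8], together with a minimum principle. Let $\phi_n$ be the modes, with frequencies $\omega_n$ and normalization $\sigma w_0\int w\phi_n^2\,ds=1$. Their amplitudes are independent Langevin oscillators with autocorrelation $(k_BT/\omega_n^2)c_n(\tau)$, where $\ddot c_n+\gamma\dot c_n+\omega_n^2c_n=0$, $c_n(0)=1$ and $\dot c_n(0)=0$. Taking the Laplace transform gives

$$\frac1{M(t)}=\sum_n\frac{\phi_n(s_0)^2}{1+\gamma t+\omega_n^2t^2}.\tag{7}$$

Expanding a trial deflection in modes and applying the Cauchy-Schwarz inequality turns this into

$$M(t)=\sigma w_0(1+\gamma t)\,\mu(\ell),\qquad \ell^4=\frac{Dt^2}{\sigma(1+\gamma t)},\tag{8}$$

$$\mu(\ell)=\min_{u(s_0)=1}Q_\ell(u),\qquad Q_\ell(u)=\int_0^Lw\,(u^2+\ell^4u''^2)\,ds .\tag{9}$$

The minimum is over $u\in H^2(0,L)$ with $u(L)=u'(L)=0$. Such functions are extended by zero beyond the clamp. For a uniform half-line,

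$$\min_{u(0)=1}\int_0^\infty(u^2+\ell^4u''^2)\,ds=\frac{\ell}{\sqrt2}.\tag{10}$$

Indeed, $u=e^{-y}\cos y$ with $y=s/(\sqrt2\,\ell)$ solves the Euler-Lagrange equation with $u''(0)=0$, and integration by parts gives the value $\ell^4u'''(0)=\ell/\sqrt2$.

**Data availability**

No experimental or simulated data were generated.

# Supplementary Information

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and $X\lesssim Y$ means $X\le CY$. We write $\chi(y)=1-3y^2+2y^3$ for $0\le y\le1$ and $\chi(y)=0$ for $y>1$. Thus $0\le\chi\le1$, $|\chi''|\le6$ and $\int_0^1(\chi^2+\chi''^2)\,dy<13$.

**Equivalence of ballistic and averaged windows**

Let $\nu$ be the spectral measure of $x$ multiplied by $\omega^2/k_BT$, and let $\operatorname{sinc}y=\sin y/y$. Then

$$V(\tau):=\frac{\langle\delta x(\tau)^2\rangle}{k_BT\tau^2}=\int\operatorname{sinc}^2\!\frac{\omega\tau}{2}\,d\nu,\qquad F(t):=\frac1{M(t)}=\int\frac{d\nu}{1+\omega^2t^2}.$$

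With $z=\omega^2\tau^2/12$, we use the elementary bounds

$$\max(1-z,0)\le\operatorname{sinc}^2\frac{\omega\tau}{2}\le\frac1{1+z}.\tag{S1}$$

Suppose first that $[t_1,t_2]$ is an averaged window, and take $\sqrt{12}\,t_1\le\tau\le\sqrt{12}\,t_2$. The upper bound in (S1) gives $V(\tau)\le F(t_1)$. Put $A_j=12t_j^2/\tau^2$ and $\beta=(1+A_1)/(A_2-A_1)$. Then

$$\frac{1+\beta}{1+A_2z}-\frac{\beta}{1+A_1z}=\frac{1-z}{(1+A_1z)(1+A_2z)}\le\max(1-z,0),$$

so $V(\tau)\ge F(t_2)-\beta[F(t_1)-F(t_2)]$. Hence Eq. (1) holds on $[\sqrt{12}\,t_1,\sqrt{12}\,t_2]$, with $m_b=M(t_2)$ and tolerance

$$\varepsilon\,\frac{\overline W^2+1}{\overline W^2-1}.\tag{S2}$$

Conversely, suppose that Eq. (1) holds with $W\ge4$. Let $N$ be the largest power of two with $2N\le W$, so that $N>W/4$. Define $S(y)=\int_1^2\operatorname{sinc}^2(ry/2)\,dr$. Then

$$S(y)-S(2y)=\int_1^2\frac{\sin^4(ry/2)}{(ry/2)^2}\,dr\ \ge\ c\left[\frac1{1+y^2}-\frac1{1+4y^2}\right].$$

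The inequality holds because the integral and the bracket are continuous and positive for $y>0$, and each is asymptotic to a positive multiple of $y^2$ at zero and of $y^{-2}$ at infinity. Summing over $y=\omega\tau_1,2\omega\tau_1,\dots,N\omega\tau_1/2$ and integrating against $\nu$ gives

$$c\,[F(\tau_1)-F(N\tau_1)]\le\int_1^2[V(r\tau_1)-V(rN\tau_1)]\,dr\le\frac{2\varepsilon}{m_b}.$$

By (S1), $(1-\varepsilon)/m_b\le V(\tau_1)\le12F(\tau_1)$. For small $\varepsilon$, therefore, $[\tau_1,N\tau_1]$ is an averaged window of tolerance $C\varepsilon$.

Windows of bounded extent are covered by the term 1 in Eqs. (2) and (3). It thus suffices to prove these equations for averaged windows.

**Upper bound for an arbitrary probe position**

Consider an averaged window with $\varepsilon\le1$ and $\overline W\ge2$. Choose the unit of length so that Eq. (8) gives $\ell=1$ at $t_1$, and let $\ell=\Lambda$ at $t_2$. Both $1+\gamma t$ and $\mu$ increase with $t$, so neither grows by more than a factor $1+\varepsilon$. With $m=\mu(1)$, it follows that

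$$\mu(\Lambda)\le(1+\varepsilon)m,\qquad\overline W\le(1+\varepsilon)^{1/2}\Lambda^2,\qquad\Lambda^4\ge2 .\tag{S3}$$

Let $u$ be the minimizer of $Q_\Lambda$, and let $B=\Lambda^4\int wu''^2$ be its bending energy. Since $m\le Q_1(u)=\mu(\Lambda)-(1-\Lambda^{-4})B$,

$$B\le2\varepsilon m .\tag{S4}$$

For every clamped $\psi\in H^2$ with $\psi(s_0)=0$, the Euler-Lagrange equation reads

$$\int w\,(u\psi+\Lambda^4u''\psi'')\,ds=0 .\tag{S5}$$

*The moving mass is compact.* By Eqs. (7) and (8), $1/\mu(\ell)=\sum_n\alpha_n/(1+\lambda_n\ell^4)$ with $\alpha_n\ge0$ and $\lambda_n>0$. For $\Lambda^4\ge2$, each term obeys

$$\frac1{1+\lambda\varepsilon}-\frac1{1+\lambda}\le\frac2\varepsilon\left[\frac1{1+\lambda}-\frac1{1+\lambda\Lambda^4}\right].$$

Summing and using (S3), we obtain $\mu(h)\ge m/3$, where $h=\varepsilon^{1/4}$. Put $d=L-s_0$ and $r=\min(h,d)$. The trial function $\chi(|s-s_0|/r)$ in $Q_h$ then gives

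$$m\le111\,(h/r)^4\int_{|s-s_0|<r}w\,ds .\tag{S6}$$

If $d<h$, this implies $m\lesssim\varepsilon R/d^3$. The identity $1=u(s_0)=\int_{s_0}^L(s-s_0)u''ds$ and the Cauchy-Schwarz inequality give $B\ge3\Lambda^4/d^3$. By (S4),

$$\Lambda\le\Lambda^4\lesssim\varepsilon^2R\qquad(d<h),\tag{S7}$$

which is consistent with both Eq. (2) and Eq. (3). From now on we assume $d\ge h$, so that (S6) gives $m\lesssim\varepsilon^{1/4}R$.

*The support must bend.* Let $\theta$ be the maximum of $|u'|$ on $[s_0,s_0+\Lambda]$. We claim that, whatever the profile,

$$B\ge c\,(\Lambda+\theta^2\Lambda^3).\tag{S8}$$

To prove this, rescale lengths temporarily so that $\Lambda=1$, and put $p=u'(s_0)$ and $P=\max(1,|p|)$. Because $w\ge1$, on $[s_0,s_0+1]$ the function $u$ differs from its tangent $1+p(s-s_0)$ by at most $B^{1/2}$, and $u'$ differs from $p$ by at most $B^{1/2}$. It is therefore enough to show that $B\ge cP^2$, and we may assume $B^{1/2}<P/8$.

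Let $J$ be the first quarter of this unit interval if $|p|\le2$, and its last quarter otherwise. On $J$ the tangent has one sign and modulus at least $P/4$. Hence $u$ has one sign there and $|u|\ge P/8$. In particular, $J$ lies inside the beam.

We now use a high power of a cutoff, following the test-function method of Ref. [13]. Take $\psi=[y(1-y)]^4$ on $J$, where $y$ runs linearly from 0 to 1 across $J$, and $\psi=0$ elsewhere. Then $\psi''^2\le C\psi$, and (S5) yields

$$\frac P8\int w\psi\le\left|\int wu''\psi''\right|\le C\,B^{1/2}\left(\int w\psi\right)^{1/2}.$$

Thus $B\ge cP^2\int w\psi\ge cP^2$, which proves (S8).

Combining (S4) and (S8) gives

$$\Lambda\lesssim\varepsilon m,\qquad\theta^2\Lambda^3\lesssim\varepsilon m .\tag{S9}$$

Hence $\Lambda\lesssim\varepsilon^{5/4}R$. With (S3), this is the upper bound in Eq. (2).

**Upper bound for a probe at the tip**

Now let $s_0=0$, and define

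$$a=\frac1R\int_0^hw\,ds\le h,\qquad b=\min\left(1,\frac1{2\theta}\right).$$

By (S6), $m\lesssim Ra$. Also $u\ge1/2$ on $[0,b]$, so $b<L$. We show that

$$ab^3\lesssim\varepsilon .\tag{S10}$$

If $b\le2h$, then $ab^3\le8h^4=8\varepsilon$. Otherwise, take $\psi=y(1-y^2)^4$ with $y=s/b$ on $[0,b]$, and $\psi=0$ beyond. Put $I=\int w\psi$. Since $\psi''^2\le Cb^{-4}\psi$ and $b\le1$, we have $Q_1(\psi)\le Cb^{-4}I$. By (S5), the bilinear form of $Q_1$ satisfies

$$Q_1(u,\psi)=(1-\Lambda^{-4})\int wu\psi\ge I/4 .$$

Every function $u-\xi\psi$ is admissible in Eq. (9). Minimizing over $\xi$ gives

$$m\le Q_1(u)-\frac{Q_1(u,\psi)^2}{Q_1(\psi)}\le(1+\varepsilon)m-cb^4I .$$

Among profiles with $0\le w\le R$ and $\int_0^hw=Ra$, the first moment is least when the mass fills $[0,a]$. Hence

$$I\ge\frac cb\int_0^hs\,w\,ds\ge\frac{cRa^2}{2b}.$$

Therefore $Ra^2b^3\lesssim\varepsilon m\lesssim\varepsilon Ra$, which is (S10).

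If $b=1$, then $a\lesssim\varepsilon$, and (S9) gives $\Lambda\lesssim\varepsilon^2R$. If $b=1/(2\theta)$, then (S9) gives

$$\Lambda^3\lesssim\varepsilon Rab^2=\varepsilon R\,a^{1/3}(ab^3)^{2/3}\lesssim\varepsilon^{7/4}R .$$

With (S3), these two alternatives prove the upper bound in Eq. (3).

**Shapes that attain the bounds**

Take $\gamma=0$, so that $\overline W=\Lambda^2$. For each row of Table 1, let $\Lambda$ be the length of the neck. We may assume $\Lambda\ge1$, since otherwise that branch is dominated by the term 1. We show that $\mu(\Lambda)\le(1+C\varepsilon)\mu(1)$. Replacing $\varepsilon$ by a fixed multiple of itself then gives the lower bounds in Eqs. (2) and (3).

*Paddle probed at its center.* Let the head occupy $|y|\le a/2$, with the probe at $y=0$. Taylor's formula gives, for any trial function $u$,

$$a=\int_{\rm head}u\,dy-\int_{\rm head}\tfrac12\left(\tfrac a2-|y|\right)^2u''\,dy .$$

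The squared kernel in the last term integrates to $a^5/320$. Applying the Cauchy-Schwarz inequality and discarding the neck, we find

$$\mu(\ell)\ge\frac{Ra}{1+a^4/(320\,\ell^4)} .\tag{S11}$$

A trial function equal to 1 on the head and following $\chi$ along the neck gives $\mu(\Lambda)\le Ra+13\Lambda$. With $a=\varepsilon^{1/4}$ and $\Lambda=\varepsilon Ra$, the ratio $\mu(\Lambda)/\mu(1)$ is $1+O(\varepsilon)$.

*Paddle probed at its tip.* On the head $[0,a]$, put $g(s)=(4-6s/a)/a$. Then $\int g=1$, $\int sg=0$ and $\int g^2=4/a$. Taylor's formula gives

$$1=\int_0^agu\,ds-\int_0^aKu''\,ds,\qquad K(s)=\int_s^a(s'-s)\,g(s')\,ds',$$

with $|K|\le Ca$. The Cauchy-Schwarz inequality yields $\mu(1)\ge(Ra/4)/(1+Ca^4)$.

For an upper bound, take $u=1-3s/(2a)$ on the head. Continue it along the neck by the cubic that matches its value and slope and is clamped at the far end. Since $a\le1\le\Lambda$, this gives $\mu(\Lambda)\le Ra/4+C\Lambda^3/a^2$. With $a=\varepsilon^{1/4}$ and $\Lambda^3=\varepsilon Ra^3$, the ratio is again $1+O(\varepsilon)$.

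*Head, boom and neck.* Here the boom width $\varepsilon^2R=\Lambda$ lies in $[1,R]$. A trial function equal to 1 on the head and boom and following $\chi$ along the neck gives $\mu(\Lambda)\le\varepsilon R(1+14\varepsilon)$.

For any trial function $u$, put $q=|u'(\varepsilon)|$ and $e^2=\int_0^\varepsilon u''^2$. On the head, $u\ge1-s(q+\varepsilon^{1/2}e)$ and $u^2\ge2u-1$. On the boom, which has unit length, $\int(u^2+u''^2)\ge cq^2$ by the Sobolev trace inequality. Thus

$$Q_1(u)\ge R\left[\varepsilon-\varepsilon^2q-\varepsilon^{5/2}e+e^2+c\varepsilon^2q^2\right]\ge\varepsilon R\,(1-C\varepsilon).$$

This completes the proof of Eqs. (2) and (3).

**The constant 256/25**

Fix a small $\varepsilon$. Consider any sequence of cantilevers with averaged windows for which $R\to\infty$ and $\Lambda/R$ stays bounded away from zero. Other sequences contribute nothing to the upper limit.

The case (S7) is eventually excluded, so $m\lesssim R$. By (S4) and (S9), $\int u''^2\to0$ and $\theta\to0$. Consequently $u\to1$ uniformly within any fixed distance $Y$ of the probe, and the clamp eventually lies beyond that distance. Writing $w=1+(w-1)$ and using Eq. (10), we obtain

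$$\mu(\Lambda)\ge\frac\Lambda{\sqrt2}+\int_{|s-s_0|\le Y}(w-1)\,ds-o(R).$$

Let $\varphi\in H^2(\mathbb R)$ be a fixed function of $s-s_0$, supported in $[-Y,Y]$, with $\varphi(0)=1$. By (S3),

$$\mu(\Lambda)\le(1+\varepsilon)\int(w-1)(\varphi^2+\varphi''^2)\,ds+O(1).$$

Subtracting and using $0\le w-1\le R$ eliminates the unknown profile:

$$\frac\Lambda{\sqrt2}\le R\int_{\mathbb R}\max\left\{(1+\varepsilon)(\varphi^2+\varphi''^2)-1,\ 0\right\}dy+o(R).\tag{S12}$$

Bounding all designs with one trial deflection is an idea from optimal structural design [14].

Choose $\varphi$ even, and put $y_0=(4\varepsilon)^{1/4}$. On $[0,y_0]$ let $\varphi=1-f$, where $f''=(y_0-y)^2/2$ and $f(0)=f'(0)=0$. Then

$$f(y_0)=\frac\varepsilon2,\qquad k:=f'(y_0)=\frac{y_0^3}{6},\qquad\int_0^{y_0}f=\int_0^{y_0}f''^2=\frac{y_0^5}{20}.$$

Continue $\varphi$ with slope $-k$ until it equals $1/2$. Then bring it to zero along the parabola $\tfrac12(1-ky')^2$, $0\le y'\le1/k$, where $y'$ is measured from that point.

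Beyond $y_0$ the integrand in (S12) vanishes, because $(1+\varepsilon)(1-\varepsilon/2)^2<1$ and $(1+\varepsilon)(1/4+k^4)<1$. On $[0,y_0]$ we have $\varepsilon-2f+f''^2\ge0$, and the integrand equals this expression up to $O(\varepsilon^2)$. The integral is therefore

$$2\left(\varepsilon y_0-\frac{y_0^5}{20}\right)[1+O(\varepsilon)]=\frac{8\sqrt2}{5}\,\varepsilon^{5/4}[1+O(\varepsilon)] .$$

Thus $\limsup\Lambda/R\le\tfrac{16}5\varepsilon^{5/4}[1+O(\varepsilon)]$, and (S3) gives the upper bound in Eq. (5).

For the lower bound, take $\gamma=0$, a center-probed paddle with $a=2y_0=(64\varepsilon)^{1/4}$, and $\Lambda$ proportional to $R$. Equation (S11) gives $\mu(1)\ge Ra/(1+\varepsilon/5)$.

Let the ratio of the neck length to $\Lambda$ tend to infinity. On the neck use a multiple of the minimizer in Eq. (10), cut off smoothly near the clamp. On the head use its tangent line, normalized to 1 at the center. The multiple tends to 1 and the slope is $O(1/\Lambda)$, so

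$$\mu(\Lambda)\le Ra+\Lambda/\sqrt2+o(R).$$

The window condition therefore holds for large $R$ whenever

$$\frac\Lambda R<\sqrt2\,a\,\frac{4\varepsilon/5}{1+\varepsilon/5}=\frac{16}{5}\,\frac{\varepsilon^{5/4}}{1+\varepsilon/5}.$$

Squaring completes the proof of Eq. (5).

**The gold paddle**

In units of the head length, $a=1$, $R=30$ and the neck has length 7. At $\ell^4=1/6$, Eq. (S11) gives $\mu>29.44$.

For an upper bound, take $u=1-6y/31$ on the head. On the neck take $u=\tfrac{28}{31}\left(1-\tfrac32v+\tfrac12v^3\right)$, where $v$ runs from 0 to 1. The values and slopes match, and

$$\mu(\ell)\le30\left(1+\frac3{961}\right)+\frac{784}{961}\left(\frac{33}{20}+\frac{3\ell^4}{343}\right).$$

At $\ell^4=105$ this is below 32.19.

A Young's modulus of 79 GPa, a density of 19300 kg/m³ and a thickness of 30 nm give $(D/\sigma)^{1/2}=1.752\times10^{-5}$ m²/s. Without damping, the two values of $\ell$ then correspond to $t_1=2.33$ µs and $t_2=58.5$ µs, with $\overline W=\sqrt{630}>25$.

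By Eq. (7), damping increases $M(t)$ by a factor between 1 and $1+\gamma t$. For $1/\gamma=14$ ms this factor is below 1.005 throughout the window, so $M(t_2)/M(t_1)<1.099$. The tolerance (S2) is then less than $0.099\times631/629<0.1$. It holds on $[\sqrt{12}\,t_1,\sqrt{12}\,t_2]$, which contains the range 8.1 to 200 µs.

**The limit of short intervals**

Let $s_0=0$, with $w$ continuous there, and rescale $s$ by $\ell$ in Eq. (9). Truncations of the minimizer in Eq. (10) give $\limsup_{\ell\to0}\mu(\ell)/\ell\le w(0)/\sqrt2$. The rescaled minimizers are therefore bounded in $H^2$. Weak compactness and lower semicontinuity on bounded intervals give the matching lower limit. Hence

$$M(t)\sim\sigma w_0w(0)\,(D/\sigma)^{1/4}(t/2)^{1/2}\qquad(t\to0).$$

We use two standard theorems [15]. By Karamata's Tauberian theorem for Stieltjes transforms, $F(t)\sim\text{const}\cdot t^{-1/2}$ as $t\to0$ implies $\nu(0,\omega]\sim\text{const}\cdot\omega^{1/2}$ as $\omega\to\infty$. After an integration by parts, the finite measure $\omega^{-2}d\nu$ has a tail asymptotic to a multiple of $\omega^{-3/2}$.

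By Pitman's theorem, if a finite measure has a tail asymptotic to a multiple of $\omega^{-\alpha}$ with $0<\alpha<2$, then its integral of $1-\cos\omega\tau$ is asymptotic to a multiple of $\tau^\alpha$ as $\tau\to0$. Thus $\langle\delta x(\tau)^2\rangle\sim A\tau^{3/2}$. Substitution in Eq. (4) gives $A\,\Gamma(5/2)\,t^{3/2}\sim2k_BTt^2/M(t)$, which fixes the coefficient in Eq. (6).
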